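\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\co}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fX}{\mathfrak X}
\newcommand{\ol}{\overline}
\newcommand{\wS}{\widehat S}
\newcommand{\wo}{\widehat{\otimes}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Spec}{Spec}
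\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}

\title{$\GL_2(\Q_p)$-ordinary automorphy lifting via the infinite fern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ding's automorphy lifting theorem for conjugate self-dual Galois representations whose restrictions at $p$ are filtered with graded pieces of dimension at most $2$. On a suitable irreducible deformation space, local-global compatibility for the ordinary part is a closed condition, by Nakayama's lemma. An infinite fern starting from one potentially diagonalizable point shows that it holds on a dense set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an odd prime $p$ and a CM extension $F/F^+$, unramified at all finite places, such that $p$ splits completely in $F$. Let $G/F^+$ be a definite unitary group in $n\geq 2$ variables attached to $F/F^+$ and quasi-split at all finite places. Let $S$ be a finite set of places of $F^+$ which split in $F$, containing the set $S_p$ of places above $p$. For $v\in S$ we choose $\widetilde v|v$ and write $\rho_v$ for the restriction of a representation $\rho$ of $\Gal_F$ to $\Gal_{F_{\widetilde v}}$. Let $E/\Q_p$ be finite and sufficiently large. The purpose of this note is to give a simpler proof of the following theorem of Ding \cite[Thm.~5.7]{Ding}.

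\begin{theorem}\label{main}
Let $\rho:\Gal_F\to\GL_n(E)$ be continuous, and assume the following.
\begin{enumerate}
\item $\rho^c\cong\rho^\vee\varepsilon^{1-n}$.
\item $\rho$ is unramified outside $S$.
\item $\ol\rho$ is absolutely irreducible, $\ol\rho(\Gal_{F(\zeta_p)})$ is adequate, and $F(\zeta_p)\not\subseteq\ol F^{\ker\ad\ol\rho}$.
\item For $v\in S_p$, $\rho_v$ has a stable increasing filtration whose graded pieces $\rho_{v,i}=\Fil^i/\Fil^{i-1}$ have dimension $n_{v,i}\leq2$.
\item For $v\in S_p$, $\rho_v$ is de Rham with distinct Hodge--Tate weights, and either
\begin{enumerate}
\item all the $\rho_{v,i}$ are absolutely irreducible, and the weights of $\rho_{v,i}$ exceed those of $\rho_{v,i+1}$; or
\item all the $\rho_v$ are crystalline, with Frobenius eigenvalues satisfying $\phi_i/\phi_j\neq1,p^{\pm1}$ for $i\neq j$.
\end{enumerate}
\item For $v\in S_p$, the induced filtration of $\ol\rho_v$ satisfies:
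\begin{enumerate}
\item it is the only filtration whose graded pieces have semisimplifications $\ol\rho_{v,i}^{\rm ss}$, in this order, and $\Hom_{\Gal_{\Q_p}}(\ol\rho_{v,i},\ol\rho_{v,j})=0$ for $i\neq j$;
\item $\Hom_{\Gal_{\Q_p}}(\Fil^i\ol\rho_v,\ol\rho_{v,i}\otimes\omega)=0$ for all $i$.
\end{enumerate}
\item There is an automorphic representation $\pi$ of $G$, unramified outside $S$, with $\ol\rho_\pi\cong\ol\rho$, which is $\fB$-ordinary for the block $\fB$ attached to the $\ol\rho_{v,i}$ (see \S\ref{sec:zero}).
\end{enumerate}
Then $\rho\cong\rho_{\pi'}$ for an automorphic representation $\pi'$ of $G$.
\end{theorem}

Two comments on the assumptions are needed. The order of the weights in (5a) is the one in \cite[Thm.~1.1, Prop.~4.15]{Ding}. The opposite order is printed in \cite[Thm.~5.7]{Ding}, and Remark \ref{reverse} covers that reading too. The uniqueness in (6a) is meant after any enlargement of $E$, which is how it is used in \cite{Ding}.

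We outline the argument. Let $P=LN$ be the standard parabolic subgroup of $G_p=\prod_{v\in S_p}\GL_n(\Q_p)$ with block sizes $n_{v,i}$. Let $\Pi_\infty$ be the usual patched Banach representation of $G_p$, over the patched deformation ring $R_\infty$. We choose an integral quotient $A$ of $R_\infty$, having $\rho$ as a point, over which the local representations at $p$ are filtered like those of $\rho$. At a point $x$ of $A$, the $p$-adic Langlands correspondence attaches to the graded pieces a Banach representation $\Pi_L(x)$ of $L$. We show that
\begin{equation}\label{key}
\Hom_L\big(\Pi_L(x),\Ord_P(\Pi_\infty[\fm_x])\big)\neq0
\end{equation}
for every $x$, in three steps.
\begin{itemize}
\item Hida theory and a potentially diagonalizable lifting theorem give one classical crystabelline point of $A$ (Corollary \ref{start}).
\item From this point an infinite fern produces a Zariski-dense set of classical crystabelline points (Proposition \ref{fern}).
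\item Condition \eqref{key} holds at these points, and it is closed (Theorem \ref{everywhere}).
\end{itemize}
Assumption (5) is only used at the end, to pass from \eqref{key} to a classical form.

The proof in \cite{Ding}, which adapts methods of Pan \cite{Pan}, constructs a $\fB$-ordinary Hecke algebra. It extends Pa\v sk\=unas' description \cite{Pas13} of projective envelopes and their endomorphism rings to varying central characters. It then proves a dimension bound and a local-global compatibility theorem over the Hecke algebra, patches the resulting modules, and runs Ihara avoidance. None of these steps occurs here, and no result of \cite{Ding} is used. From the theory of blocks we need only the decomposition which enters assumption (7). In exchange we quote two general theorems which predate \cite{Ding}. One is the description of the patched eigenvariety in \cite{BHS1}, which already underlies Ding's treatment of (5b). The other is \cite[Thm.~A.4.1]{BGG}, which we apply only to twists of potentially Barsotti--Tate graded pieces.

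The ideas have the following sources. Proving local-global compatibility by showing that it is closed and checking it at crystabelline points is Emerton's method \cite[\S6]{EmLG}. Tung \cite{Tung} made a related argument for the patched module of $\GL_2(\Q_p)$. The fern is due to Gouv\^ea and Mazur \cite{GM}, and we use it in the tangent space form of Kisin \cite{KisDef} and Chenevier \cite{Che}. Breuil and Ding \cite[\S7.1]{BD} applied both tools to global $P$-ordinary families, under stronger hypotheses. Lemma \ref{smooth} and the passage from \eqref{key} to classicality are close to their counterparts in \cite{Ding}. What is new is to run these arguments on $\Spec A$, whose irreducibility makes a single point sufficient.

\subsection{Some notations}
We write $\co_E$, $\varpi_E$, $k_E$ as usual, and enlarge $E$ without comment. The cyclotomic character $\varepsilon$ has Hodge--Tate weight $1$ and reduction $\omega$. Uniformizers correspond to geometric Frobenius elements, so $\varepsilon(x)=x|x|$. A \emph{point} $x$ of a complete local $\co_E$-algebra $R$ is a maximal ideal $\fm_x$ of $R[1/p]$. When studying one point we assume that its residue field is $E$.

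Let $B=TN_B$ be the upper triangular Borel subgroup of $G_p$. Let $\ol B$, $\ol P=L\ol N$ be the opposite groups, $Z_L$ the centre of $L$, and $N_0=N(\Z_p)$. We index the factors $L_\beta$ of $L$ by the pairs $\beta=(v,i)$, and put $s_\beta=n_{v,1}+\dots+n_{v,i-1}$. Parabolic induction is unnormalized. Banach representations other than $\Pi_\infty$ are unitary and admissible. Assumptions (1)--(4), (6) and (7) are in force throughout.

\section{$P$-ordinary Galois deformations}

Fix $v\in S_p$, and write $\ol r=\ol\rho_v$, with graded pieces $\ol r_i$ of dimension $n_i$. Let $R_v^\square$ be its framed deformation ring. Let $R_v^P$ classify lifts of $\ol r$ together with a stable filtration by direct summands lifting the given one.

\begin{lemma}\label{smooth}
The ring $R_v^P$ is a quotient of $R_v^\square$ and a power series ring over $\co_E$. Moreover $\Hom_{\Gal_{\Q_p}}(\ol r_i,\ol r_i\otimes\omega)=0$ for all $i$.
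\end{lemma}
\begin{proof}
Let $\ad_P\subseteq\ad\ol r$ consist of the endomorphisms preserving the filtration. The quotient is an iterated extension of modules $\Hom(\ol r_i,\ol r_j)$ with $i<j$, so it has no invariants by (6a). Hence $R_v^\square\to R_v^P$ is injective on tangent spaces, and so surjective. The module $\ad_P$ is an iterated extension of the $\Hom(\ol r_i,\Fil^i\ol r)$. Their $H^2$ vanish by (6b) and Tate duality, so there are no obstructions. The last claim follows from (6b), as $\ol r_i$ is a quotient of $\Fil^i\ol r$.
\end{proof}

The completion of $R_v^P[1/p]$ at a point classifies filtered framed deformations of that point, as in \cite[\S2.3]{KisMod}. With Krull's intersection theorem this gives the following criterion.
\begin{itemize}
\item[($*$)] Let $R_v^\square[1/p]\to C$ be a map to a noetherian domain, and $\mathfrak n$ a maximal ideal of $C$, with residue field $E$, lying over a point of $R_v^P$. If the filtration deforms to every $C/\mathfrak n^j$, then the map factors through $R_v^P[1/p]$.
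\end{itemize}

\subsection{Good points}
Call an $m$-dimensional representation $r$ of $\Gal_{\Q_p}$ \emph{regular} if it is de Rham with weights $k_1>\dots>k_m$, and its Weil--Deligne representation is a sum of characters $\psi_j$ with pairwise distinct restrictions to $\Z_p^\times$. Such an $r$ is potentially crystalline. Each ordering of the $\psi_j$ gives a \emph{parameter} $\delta=(x^{k_j}\psi_j)_j$. It is \emph{non-critical} if $D_{\rm rig}(r)$ has a triangulation with graded pieces $\cR(\delta_1),\dots,\cR(\delta_m)$, where $\cR$ is the Robba ring. This triangulation is then unique, and a deformation of $r$ is called \emph{$\delta$-trianguline} if the triangulation deforms with it. See \cite[Ch.~2]{BC} for these notions.

A representation with a filtration of type $(n_i)$ is \emph{good} if it is regular and the weights of each graded piece $r_i$ exceed those of $r_{i+1}$. Concatenating non-critical parameters of the $r_i$ gives a non-critical parameter of a good $r$. We call such parameters \emph{adapted}.

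\begin{lemma}\label{newton}
(1) Let $r$ be regular of dimension $n$. Cut a parameter $\delta$ of $r$ into consecutive segments of lengths $n_i$, and suppose that the product over each segment is unitary. Then $r$ has a good filtration whose graded pieces have these segments as parameters.

(2) An irreducible component of a potentially crystalline lifting space \cite{KisPst} of $\ol r$ which contains a good point of $R_v^P$ consists of good points of $R_v^P$.
\end{lemma}
\begin{proof}
(1) Put $s=n_1+\dots+n_i$, and let $D'\subseteq D_{\rm pcris}(r)$ be the sum of the lines belonging to $\psi_1,\dots,\psi_s$. Unitarity says that $t_N(D')=-(k_1+\dots+k_s)$. This is the least possible value of $t_H$ on an $s$-dimensional subspace. Weak admissibility forces $t_H(D')=t_N(D')$, so $D'$ comes from a subrepresentation, of weights $k_1,\dots,k_s$.

(2) Let $\widetilde r$ be a potentially crystalline deformation of the good point over an artinian $E$-algebra $C$. The sum of the inertial isotypic components of $D_{\rm pcris}(\widetilde r)$ lifting $D'$ is a direct summand over $C$. The argument of (1) applies to it, with both numbers multiplied by $\dim_EC$. So the filtration deforms, and by ($*$) the component lies in $\Spec R_v^P$. The inertial type and the weights are constant on it. So are the weights of the graded pieces, because Sen polynomials vary analytically.
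\end{proof}

\subsection{First order deformations}
For a non-critical $\delta$, let $\Ext^1_\delta\subseteq\Ext^1(r,r)$ be the space of $\delta$-trianguline first order deformations.

\begin{lemma}\label{two}
Let $r$ be regular of dimension $2$.

(1) If $r$ is not a sum of characters, both of its parameters $\delta,\delta'$ are non-critical, and $\Ext^1_\delta$, $\Ext^1_{\delta'}$ are distinct hyperplanes of $\Ext^1(r,r)$.

(2) If $r$ is reducible, there are a non-critical $\delta$, a class in $\Ext^1_\delta$, and a stable line of $r$ which does not extend to this deformation.
\end{lemma}
\begin{proof}
(1) A parameter is critical exactly when its first line in $D_{\rm pcris}(r)$ is the Hodge line. Weak admissibility then splits $r$. Since $\delta_1/\delta_2$ is not algebraic on $\Z_p^\times$, the modules $\cR((\delta_1/\delta_2)^{\pm1})$ have $H^2=0$ and $\dim H^1=1$ \cite{Liu}. Hence $\Ext^1_\delta$, which is the kernel of $\Ext^1(r,r)\to H^1(\cR(\delta_2/\delta_1))$, has codimension at most one. Also every first order deformation $(\widetilde\delta_1,\widetilde\delta_2)$ of $\delta$ occurs in $\Ext^1_\delta$.

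Suppose that a deformation is trianguline for both parameters. The wedge product gives a map $\cR(\widetilde\delta_1\widetilde\delta_1')\to\cR(\widetilde\delta_1\widetilde\delta_2)$ with nonzero reduction. So the weights of $\widetilde\delta_1'$ and $\widetilde\delta_2$ differ by an integer. But $\widetilde\delta_1$ and $\widetilde\delta_1'$ have the same weight, namely the Sen weight lifting $k_1$. Thus the weight of $\widetilde\delta_1/\widetilde\delta_2$ is an integer, which fails for some classes in $\Ext^1_\delta$. By symmetry neither space contains the other.

(2) If $r$ is not split, its stable line defines one of the two triangulations, and we apply (1). If $r=\delta_1\oplus\delta_2$, deform $r$ by a nonzero class in $H^1(\delta_1/\delta_2)$. The line $\delta_1$ extends and the line $\delta_2$ does not.
\end{proof}

\begin{lemma}\label{pieces}
Let $r$ be a good point of $R_v^P$, and $\delta$ an adapted parameter.

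(1) An artinian deformation of $r$ is $\delta$-trianguline if and only if the filtration deforms and the graded pieces are trianguline for the segments of $\delta$.

(2) The tangent space of $R_v^P[1/p]$ at $r$ surjects onto $\bigoplus_i\Ext^1(r_i,r_i)$.
\end{lemma}
\begin{proof}
(1) In a $\delta$-trianguline deformation, the step of the triangulation lifting $D_{\rm rig}(\Fil^ir)$ is an iterated extension of copies of this \'etale module. It is therefore \'etale, and defines a deformation of $\Fil^ir$. The converse is clear.

(2) The obstructions lie in the groups $H^2(\Hom(r_j,r_i))$ with $i<j$, which are dual to $\Hom_{\Gal_{\Q_p}}(r_i,r_j\otimes\varepsilon)$. These vanish because the inertial types of $r_i$ and $r_j$ are disjoint.
\end{proof}

\section{$P$-ordinary automorphic representations}

\subsection{Jacquet vectors and ordinary parts}\label{sec:rep}
Let $H$ be $G_p$, $L$ or a factor of one of them, and put $N_H=H\cap N_B(\Z_p)$. For $t$ in the diagonal torus of $H$ with $tN_Ht^{-1}\subseteq N_H$, the operator $h_t=\sum_{n\in N_H/tN_Ht^{-1}}nt$ acts on $N_H$-invariants. Let $\theta$ be a character of this torus. A \emph{$\theta$-vector} is a nonzero locally analytic $N_H$-invariant vector on which every $h_t$ acts by $\theta(t)$. Up to the modulus character, these are the eigenvectors of Emerton's Jacquet module.

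Suppose that $\theta=\lambda\theta^\infty$, where $\lambda$ is the highest weight of an algebraic representation $W(\lambda)$ and $\theta^\infty$ is smooth. Suppose also that, at each $v$, the components of $\theta^\infty$ are pairwise distinct on $\Z_p^\times$. Put
\[I_H(\theta)=W(\lambda)\otimes(\Ind_{\ol B\cap H}^H\theta^\infty)^{\rm sm}.\]
We use two facts from \cite[\S4.3, Thm.~4.4.5]{EmJ}.
\begin{itemize}
\item[(J1)] $I_H(\theta)$ is irreducible and contains a $\theta$-vector. A locally algebraic $\theta$-vector in a Banach representation of $H$ generates a copy of $I_H(\theta)$.
\item[(J2)] If $\val_p(\theta_{v,1}(p)\cdots\theta_{v,j}(p))<\lambda_{v,j}-\lambda_{v,j+1}+1$ for all $v$ and all $j<n$, then every $\theta$-vector in a Banach representation of $G_p$ is locally algebraic.
\end{itemize}
For an $m$-tuple of characters $\delta$, put $\delta^\natural=\delta_1\otimes\delta_2\varepsilon\otimes\dots\otimes\delta_m\varepsilon^{m-1}$. If $\delta$ is a parameter of a regular $r$, then $I(r):=I_{\GL_m(\Q_p)}(\delta^\natural)$ depends only on $r$. We use the same notation for tuples indexed by $S_p$. If the $r_v$ are good, and the segments of $\delta$ are parameters of their graded pieces $r_\beta$, then
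\begin{equation}\label{levi}
I_L(\delta^\natural)=\textstyle\bigotimes_\beta I(r_\beta\otimes\varepsilon^{s_\beta}).
\end{equation}

We also use the following properties of Emerton's functor $\Ord_P$ \cite[\S\S3--4]{EmO}.
\begin{itemize}
\item[(O1)] It is left exact and preserves admissibility, over any complete noetherian local $\co_E$-algebra with finite residue field. The canonical lifting $\Ord_P\Pi\to\Pi^{N_0}$ is equivariant for the Hecke action of $\{l\in L:lN_0l^{-1}\subseteq N_0\}$. For each unitary character of $Z_L$, it identifies the corresponding eigenspaces on the two sides.
\item[(O2)] For a Banach representation $U$ of $L$, we have $\Hom_L(U,\Ord_P\Pi)=\Hom_{G_p}((\Ind_{\ol P}^{G_p}U)^{\mathcal C^0},\Pi)$. The canonical lift of the image of $u\in U$ is the image of the function $\phi_u$ which is supported on $\ol PN_0$ and equal to $u$ on $N_0$.
\end{itemize}

\subsection{The correspondence for $\GL_2(\Q_p)$}
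For a $2$-dimensional $r$, let $\Pi(r)$ be the Banach representation of $\GL_2(\Q_p)$ constructed in \cite{Col}, twisted so that its central character is $\varepsilon\det r$. We need the following results.
\begin{itemize}
\item[(L1)] $\Pi(r)$ is absolutely irreducible if $r$ is. If $r$ is reducible, $\Pi(r)$ has finite length and its constituents are subquotients of continuous principal series. If $r$ is absolutely irreducible and de Rham of weights $k_1>k_2$, then $\Pi(r)\supseteq W(k_1,k_2+1)\otimes\tau$ with $\tau\neq0$ smooth. If $r$ is moreover crystalline, $\tau$ is a principal series. (See \cite{Col,CDP}.)
\item[(L2)] Locally admissible smooth $\co_E$-representations of $\GL_2(\Q_p)$ are locally of finite length, so they decompose functorially into blocks. The constituents of the reduction of $\Pi(r)$ lie in one block $\fB(\ol r)$, which depends only on $\ol r^{\rm ss}$ and determines it. (See \cite[Thm.~2.3.8]{EmO}, \cite{Pas13,Pas14}.)
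\item[(L3)] If $r$ is regular, the universal unitary completion of $I(r)$ is admissible, with reduction in $\fB(\ol r)$. It equals $\Pi(r)$ if $r$ is absolutely irreducible. (See \cite{BB,Ber} for irreducible $r$, and \cite[Prop.~2.2.1]{BE} for reducible $r$.)
\item[(L4)] Suppose $\Hom_{\Gal_{\Q_p}}(\ol r,\ol r\otimes\omega)=0$, and let $(R,\fm)$ be the framed deformation ring of $\ol r$. There is an orthonormalizable $R$-module with an action of $\GL_2(\Q_p)$, smooth and of finite length modulo each $\fm^j$, whose fibre at each point $r$ is $\Pi(r)$. (See \cite[\S2]{KisDef} and \cite[\S II.3]{Col}, and the account in \cite[\S3.3]{EmLG}. The determinant is allowed to vary by twisting, as $p>2$.)
\end{itemize}
For a character $r$ we let $\Pi(r)=I(r)=r$ and $\fB(\ol r)=\{\ol r\}$. The analogous statements are then class field theory.

\subsection{A point of weight zero}\label{sec:zero}
For a sufficiently small tame level $U^p$, let $\wS$ be the space of continuous functions $G(F^+)\backslash G(\mathbb A_{F^+}^\infty)/U^p\to E$, localized at the maximal ideal of the Hecke algebra attached to $\ol\rho$. Let $\wS^\circ$ be its unit ball, and $\wS[\fm_{\rho'}]$ the eigenspace attached to a lift $\rho'$. The locally algebraic vectors of $\wS$ are the classical automorphic forms. If $\rho'=\rho_{\pi'}$, then $\pi'$ contributes $\pi'_p\otimes W(\lambda)$ to $\wS[\fm_{\rho'}]$. By classical local-global compatibility \cite{Car}, this representation has the form $I_{G_p}(\delta^\natural)$, as in \S\ref{sec:rep}, if and only if each $\rho'_v$ is regular with parameter $\delta_v$.

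Put $V=\wS/\wS^\circ$ and $\Omega=\Ord_PV$. The representation $\Omega$ is admissible for $L$, hence locally admissible for each $L_\beta$. The block of Theorem \ref{main} is
\[\fB=\textstyle\bigotimes_\beta\fB(\ol\rho_\beta\otimes\omega^{s_\beta}).\]
Applying (L2) to each factor gives a Hecke-stable direct summand $\Omega_\fB$ of $\Omega$, and hence a summand $(\Ord_P\wS)_\fB$ of $\Ord_P\wS$. One calls $\pi$ \emph{$\fB$-ordinary} if, for some $U^p$ and some embedding $\pi_p\otimes W(\lambda)\hookrightarrow\wS$, the lattice cut out by $\Ord_P\wS^\circ$ in the ordinary part of $\pi_p\otimes W(\lambda)$ has a constituent in $\fB$ modulo $\varpi_E$ \cite[Def.~4.17]{Ding}. We use only the consequence $\Omega_\fB\neq0$.

\begin{proposition}\label{zero}
There is an automorphic lift $\rho'$ of $\ol\rho$ such that, for $v\in S_p$, $\rho'_v$ is a good point of $R_v^P$ and is potentially diagonalizable.
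\end{proposition}
\begin{proof}
The space $\Omega_\fB[\varpi_E]$ has a nonzero vector on which the Iwahori subgroup of $L$ acts by a character $(\ol\chi_{v,j})$ of $T(\mathbb F_p)$. Choose a character $\psi$ of $\Z_p^\times$ of order $p^{c-1}>n$, so of conductor $p^c$, and put $\chi_{v,j}=[\ol\chi_{v,j}]\psi^j$. At each $v$ these characters are distinct, and consecutive ratios have conductor exactly $p^c$. They define a character $\chi$ of the group $J\subseteq\prod_v\GL_n(\Z_p)$ of matrices which are upper triangular modulo $p^c$. By construction the eigenspace $\Omega_\fB^{J\cap L,\chi}$ is nonzero.

The canonical lifting identifies $\Omega^{J\cap L,\chi}$ with the summand of $V^{J,\chi}$ on which the $h_z$, $z\in Z_L$, are invertible. This is Hida's observation that these operators lower the level along $\ol N$; see \cite[\S3.3]{EmO}. The module $V^{J,\chi}$ is divisible because $U^p$ is sufficiently small. So its summand $\Omega_\fB^{J\cap L,\chi}$ has a nonzero Tate module, of finite rank.

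Choose in this Tate module a common eigenvector $u$ for the Hecke algebra and the operators $h_t$ of $L$. The eigenvalues of the $h_t$ are nonzero, since on each factor $\GL_2(\Q_p)$ the operator $U_p$ is invertible in primitive level \cite{Cas}. Thus $u\in(\Ord_P\wS)_\fB$ is a smooth $\delta^\natural$-vector for some $\delta$, and $\delta^\natural$ is unitary on $Z_L$. Its canonical lift is a $\delta^\natural$-vector of $\wS$ on which $J$ acts by $\chi$. By (J1) it belongs to an automorphic lift $\rho'$ of weight zero, with each $\rho'_v$ regular of parameter $\delta_v$. Lemma \ref{newton}(1) gives good filtrations on the $\rho'_v$, with graded pieces $\rho'_\beta$.

By (J1) and \eqref{levi}, $u$ generates $I(\rho'_\beta\otimes\varepsilon^{s_\beta})$ under $L_\beta$. The universal completion of this representation therefore has a nonzero map to $(\Ord_P\wS)_\fB$. Scale the map so that it is nonzero modulo $\varpi_E$. Then (L2) and (L3) show that $\rho'_\beta$ and $\rho_\beta$ have the same semisimplified reduction. By (6a), the filtration of $\rho'_v$ lifts the given filtration of $\ol\rho_v$, so $\rho'_v$ is a point of $R_v^P$.

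The weights of $\rho'_v$ are $0,-1,\dots,1-n$. Hence each $2$-dimensional $\rho'_\beta$ is a twist of a potentially Barsotti--Tate representation, and is potentially diagonalizable by \cite[Lem.~4.4.1]{GK}. A potentially crystalline representation with potentially diagonalizable graded pieces is potentially diagonalizable \cite[\S1.4]{BLGGT}.
\end{proof}

We now apply \cite[Thm.~A.4.1]{BGG}, the version of \cite[Thm.~4.4.1]{BLGGT} for adequate image. In our setting it says the following. Suppose that $\ol\rho$ has an automorphic lift which is potentially diagonalizable above $p$. For $v\in S$ let $r_v$ be a lift of $\ol\rho_v$, potentially diagonalizable with distinct weights if $v|p$. Then $\ol\rho$ has a conjugate self-dual automorphic lift, unramified outside $S$, whose restriction at each $v\in S$ lies on a common geometrically irreducible component with $r_v$. For $v|p$ this refers to the potentially crystalline lifting space.

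From now on we enlarge $S$ so that $S\neq S_p$.

\begin{corollary}\label{start}
There are a sufficiently small $U^p$, hyperspecial outside $S$, and a lift $\rho_1$ of $\ol\rho$, unramified outside $S$, with the following properties.
\begin{enumerate}
\item For $v\in S_p$, $\rho_{1,v}$ is a good point of $R_v^P$, and $\wS[\fm_{\rho_1}]\supseteq\bigotimes_{v\in S_p} I(\rho_{1,v})$.
\item For $v\in S\setminus S_p$, $\rho_{1,v}$ is a smooth point of $R_v^\square[1/p]$, and lies on a geometrically irreducible component $\mathcal C_v$ which contains $\rho_v$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply the theorem just quoted with $r_v=\rho'_v$ for $v|p$ and $r_v=\rho_v$ otherwise. Descend the resulting cuspidal representation to $G$ \cite[Thm.~5.4]{Lab}, and take $U^p$ small at $S\setminus S_p$. Then (1) follows from Lemma \ref{newton}(2) and local-global compatibility. The smoothness in (2) holds because local components of cuspidal representations are generic \cite[Lem.~1.3.2]{BLGGT}.
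\end{proof}

\section{$\GL_2(\Q_p)$-ordinary points of the patched space}

\subsection{The patched eigenvariety}
Take $U^p$ as in Corollary \ref{start}. Let $R_v^{\ol\square}$ be the maximal reduced $\co_E$-flat quotient of $R_v^\square$. Let $\fX^p$ be the product of the rigid generic fibres of these rings for $v\in S\setminus S_p$, and $\mathbb U$ the open unit disc. The trianguline variety $X_{\rm tri}(\ol\rho_v)$ is the Zariski closure of the set of pairs $(r,\delta)$ in which $r$ is a lift of $\ol\rho_v$ having a triangulation with sufficiently generic parameter $\delta$. We quote the following from \cite[\S2.2, \S3.2, Thm.~3.21]{BHS1}. The patching construction is that of \cite{CEGGPS}.

\begin{theorem}[Breuil--Hellmann--Schraen]\label{bhs}
For some $g$, the ring $R_\infty=(\wo_{v\in S}R_v^{\ol\square})[[t_1,\dots,t_g]]$ acts on a unitary Banach representation $\Pi_\infty$ of $G_p$, and the following hold.
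\begin{enumerate}
\item The dual of the unit ball $\Pi_\infty^\circ$ is finitely generated over $R_\infty[[\prod_v\GL_n(\Z_p)]]$.
\item A lift $\rho'$ of $\ol\rho$ satisfying (1) and (2) of Theorem \ref{main} defines a point $x$ of $R_\infty$, with $\Pi_\infty[\fm_x]=\wS[\fm_{\rho'}]$. The local lifts at $x$ are conjugates of the $\rho'_v$ by matrices with trivial reduction.
\item The set $X_p$ of pairs $(x,\delta)$ such that $\Pi_\infty[\fm_x]$ contains a $\delta^\natural$-vector is a union of irreducible components of $\fX^p\times\prod_{v\in S_p}X_{\rm tri}(\ol\rho_v)\times\mathbb U^g$.
\item Let $r$ be regular and $\delta$ non-critical. Near $(r,\delta)$, the space $X_{\rm tri}(\ol\rho_v)$ consists of pairs $(r',\delta')$ with $r'$ trianguline of parameter $\delta'$, and the map $(r',\delta')\mapsto\delta'$ is smooth. Its completed local ring at $(r,\delta)$ classifies $\delta$-trianguline framed deformations of $r$.
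\end{enumerate}
\end{theorem}

For $v\in S\setminus S_p$, let $R_v^{\mathcal C}$ be the integral quotient of $R_v^\square$ defining $\mathcal C_v$. Put
\[A=\big(\wo_{v\in S_p}R_v^P\ \wo\ \wo_{v\in S\setminus S_p}R_v^{\mathcal C}\big)[[t_1,\dots,t_g]].\]
By Lemma \ref{smooth} and \cite[Lem.~3.3]{BLGHT}, $A$ is a quotient of $R_\infty$ and a domain. The local conditions are stable under conjugation by matrices with trivial reduction \cite[Lem.~1.2.2]{BLGGT}. So both $\rho$ and $\rho_1$ define points of $A$.

For a point $x$ of $A$, write $r_{x,v}$ and $r_{x,\beta}$ for the local representations and their graded pieces. Let $\Sigma$ be the set of points $x$ of $A$ such that
\begin{itemize}
\item the image of $x$ in $\fX^p$ is a smooth point;
\item $r_{x,v}$ is good for all $v\in S_p$;
\item $\Pi_\infty[\fm_x]$ contains $\bigotimes_{v\in S_p}I(r_{x,v})$.
\end{itemize}
Corollary \ref{start} shows that $\Sigma\neq\emptyset$. Let $Z$ be the reduced Zariski closure of $\Sigma$ in $\Spec A[1/p]$.

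\subsection{The infinite fern}
\begin{lemma}\label{branch}
Let $x\in\Sigma$, and let $\delta=(\delta_v)$ be a tuple of adapted parameters. Every tangent vector to $\Spec A[1/p]$ at $x$ which is $\delta_v$-trianguline for all $v\in S_p$ is tangent to $Z$.
\end{lemma}
\begin{proof}
By (J1), $(x,\delta)$ lies in $X_p$. The ambient space in Theorem \ref{bhs}(3) is smooth at this point. So $X_p$ contains a smooth connected affinoid neighbourhood $Y$ of $(x,\delta)$ in the ambient space. We take $Y$ so small that it lies over the smooth locus of $\fX^p$, that Theorem \ref{bhs}(4) applies on it, and that the valuations of the $\delta'_{v,j}(p)$ are constant for $(x',\delta')\in Y$.

By Lemma \ref{pieces}(1) and ($*$), the map $R_\infty\to\co(Y)$ factors through $A$. The Sen weights of the graded pieces are the weights of the corresponding segments of $\delta'$. Indeed, this holds on the formal neighbourhood of $(x,\delta)$, hence on $Y$.

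Consider the points $(x',\delta')\in Y$ at which $\delta'/\delta$ is algebraic on $T(\Z_p)$ and the weights of each $\delta'_v$ decrease with gaps larger than a fixed constant. They are Zariski-dense in $Y$. This is because such characters of $T(\Z_p)$ accumulate Zariski-densely at $\delta|_{T(\Z_p)}$, and $Y$ is smooth over the space of characters. At such a point, $r_{x',v}$ is de Rham \cite[Prop.~2.3.4]{BC}, hence regular with parameter $\delta'_v$, and it is good by the previous paragraph. If the constant is large enough, (J2) and (J1) show that $x'\in\Sigma$.

As $Y$ is reduced, the ideal of $Z$ vanishes in $\co(Y)$. By Theorem \ref{bhs}(4), the tangent vectors in the statement come from $Y$.
\end{proof}

\begin{proposition}\label{fern}
The points $x\in\Sigma$ at which all the $r_{x,\beta}$ are absolutely irreducible are Zariski-dense in $\Spec A[1/p]$.
\end{proposition}
\begin{proof}
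For each $2$-dimensional graded piece, consider the projective $Z$-scheme of its stable lines. There is a dense open subset of $Z$ which is regular and over which these schemes are flat. Choose $x\in\Sigma$ in it. The fibres over $x$ are finite and reduced, since a reducible $r_{x,\beta}$ has distinct constituents. The schemes are therefore \'etale over $x$. So every stable line in $r_{x,\beta}$ extends along every tangent vector to $Z$.

If some $r_{x,\beta}$ were reducible, Lemmas \ref{two}(2), \ref{pieces} and \ref{branch} would give a tangent vector to $Z$ along which a stable line does not extend. So all the $r_{x,\beta}$ are absolutely irreducible.

By Lemma \ref{two}(1), there are adapted parameters $\delta,\delta'$ which differ on every $2$-dimensional graded piece. Let $\xi$ be any tangent vector to $\Spec A[1/p]$ at $x$. By the same lemma, its image in $\bigoplus_\beta\Ext^1(r_{x,\beta},r_{x,\beta})$ is a sum $e+e'$, with $e$ trianguline for $\delta$ and $e'$ for $\delta'$. By Lemma \ref{pieces}, $e$ lifts to a $\delta$-trianguline tangent vector $\xi_1$, and $\xi-\xi_1$ is then $\delta'$-trianguline. Both are tangent to $Z$ by Lemma \ref{branch}.

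Thus $Z$ is regular at $x$ and has the same tangent space there as $\Spec A[1/p]$. Since $A$ is a domain, $Z=\Spec A[1/p]$. Finally, absolute irreducibility of the graded pieces is an open condition, and it holds at $x$.
\end{proof}

\subsection{Local-global compatibility}
For a point $x$ of $A$, put $\Pi_L(x)=\wo_\beta\,\Pi(r_{x,\beta}\otimes\varepsilon^{s_\beta})$.

\begin{theorem}\label{everywhere}
Condition \eqref{key} holds at every point $x$ of $A$.
\end{theorem}
\begin{proof}
We first show that the condition is closed. Let $\fm$ be the maximal ideal of $A$, and choose bases of the graded pieces over $A$. By Lemma \ref{smooth}, (L4) applies to each of them. The completed tensor product over $A$ of the resulting families is an $A[L]$-module $\mathcal P$. Its fibre at $x$ is $\Pi_L(x)$, and $\mathcal P/\fm$ is smooth and finitely generated over $k_E[L]$. Put
\[\Omega_\infty=\Ord_P(\Pi_\infty/\Pi_\infty^\circ),\qquad X=\varinjlim_j\Hom_{R_\infty[L]}(\mathcal P/\fm^j,\Omega_\infty).\]
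By Theorem \ref{bhs}(1) and (O1), $\Omega_\infty$ is admissible over $R_\infty$. A map from $\mathcal P/\fm$ is determined by the images of finitely many smooth vectors, so $X[\fm]$ is finite. By Nakayama's lemma, the Pontryagin dual $X^\vee$ is a finitely generated $A$-module.

Let $\fp=A\cap\fm_x$. The module $X^\vee/\fp$ is finite over $\co_E$ and dual to $X[\fp]$. So $x$ lies in the support of $X^\vee$ if and only if the Tate module of $X[\fp]$ is nonzero. By left exactness of $\Ord_P$, this Tate module is
\[\Hom_{A[L]}\big(\mathcal P/\fp,\Ord_P(\Pi_\infty^\circ\cap\Pi_\infty[\fm_x])\big).\]
Hence the points satisfying \eqref{key} are exactly those in the support of $X^\vee$.

It remains to check \eqref{key} at the dense set of points $x$ given by Proposition \ref{fern}. Let $\delta$ be adapted. By (J1), $\Pi_\infty[\fm_x]$ contains a locally algebraic $\delta^\natural$-vector. The product of $\delta$ over the segment $\beta$ is $\det r_{x,\beta}$, so $\delta^\natural$ is unitary on $Z_L$. By (O1), our vector is the canonical lift of a locally algebraic $\delta^\natural$-vector for $L$ in $\Ord_P(\Pi_\infty[\fm_x])$. By (J1) and \eqref{levi}, the latter generates $\bigotimes_\beta I(r_{x,\beta}\otimes\varepsilon^{s_\beta})$. The $\co_E[L]$-span of a pure tensor has bounded image, so this embedding extends to the completed tensor product of the universal completions. By (L3), that is $\Pi_L(x)$.
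\end{proof}

\section{Automorphy lifting}

\begin{proof}[Proof of Theorem \ref{main}]
Step (1). Apply Theorem \ref{everywhere} to the point defined by $\rho$. By Theorem \ref{bhs}(2), we obtain a nonzero $L$-equivariant map
\[f:U=\wo_\beta U_\beta\longrightarrow\Ord_P(\wS[\fm_\rho]),\qquad U_\beta=\Pi(\rho_\beta\otimes\varepsilon^{s_\beta}).\]
By d\'evissage we may replace each $U_\beta$ by one of its irreducible constituents. In case (5a) this changes nothing. Any nonzero pure tensor now generates $U$ topologically, so $f$ kills none of them. By (O2), $f$ corresponds to a $G_p$-equivariant map
\[\widetilde f:(\Ind_{\ol P}^{G_p}U)^{\mathcal C^0}\longrightarrow\wS[\fm_\rho].\]
The group $Z_L$ acts on $U$ by a unitary character. So (O1) shows that $\widetilde f(\phi_u)\neq0$ for every nonzero pure tensor $u$.

Step (2). Assume (5a). Let $k_{v,1}>\dots>k_{v,n}$ be the weights of $\rho_v$, and put $\lambda=(k_{v,j}+j-1)_{v,j}$, a dominant weight of $G_p$. The weights decrease along the filtration. So (L1) shows that $U$ contains $W_L\otimes\tau$, where $\tau=\bigotimes\tau_\beta\neq0$ is smooth and $W_L$ is the algebraic representation of $L$ of highest weight $\lambda$.

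Let $q:W(\lambda)\to W(\lambda)_{\ol N}=W_L$ be the projection. Take a highest weight vector $w\in W(\lambda)$ and a nonzero pure tensor $e\in\tau$, and put $u=q(w)\otimes e$. Then
\[\phi_u(g)=q(gw)\otimes\phi_e(g)\qquad(g\in G_p).\]
So $\phi_u$ lies in the image of $W(\lambda)\otimes(\Ind_{\ol P}^{G_p}\tau)^{\rm sm}$. Hence $\widetilde f(\phi_u)$ is a nonzero locally algebraic vector of $\wS[\fm_\rho]$, and $\rho$ is automorphic.

Step (3). Assume (5b). By (L1), each $U_\beta$ is a character, or contains a locally algebraic principal series, or is an infinite-dimensional quotient of a continuous principal series. In each case it contains a $\theta_\beta$-vector $u_\beta$ for some $\theta_\beta$. In the last two cases it is given by the function supported on the big cell over $\Z_p$.

Put $u=\otimes u_\beta$ and $\theta=\otimes\theta_\beta$. The function $\phi_u$ is locally analytic and is a $\theta$-vector for $G_p$. The same then holds for $\widetilde f(\phi_u)\in\wS[\fm_\rho]$. So $\rho$ occurs on the eigenvariety of $G$ of tame level $U^p$.

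We conclude, as in \cite{Ding}, by \cite[Thm.~5.1.3, Rem.~5.1.4]{BHS3}. Under our hypotheses on $p$, $F$, $G$, $U^p$ and $\ol\rho$, that result says that a representation on this eigenvariety is automorphic if, above $p$, it is crystalline with distinct weights and $\phi_i/\phi_j\neq1,p$ for $i\neq j$.
\end{proof}

\begin{remark}\label{reverse}
Suppose that (5a) holds with the weights increasing along the filtration. Then $H^1_g(\Hom(\rho_{v,j},\rho_{v,i}))=0$ for $i<j$, since all weights of this representation are negative. So $\rho_v=\bigoplus_i\rho_{v,i}$. The splitting is integral, because (6a) makes the integral extension groups torsion-free. The reversed filtration satisfies (5a) as we stated it, and the proof applies to it with two changes.

First, having obtained $\rho'$ from Proposition \ref{zero} for the original filtration, take $r_v=\bigoplus_i\rho'_{v,i}\otimes\varepsilon^{n(p-1)i}$ for $v|p$ in Corollary \ref{start}. This lift of $\ol\rho_v$ is potentially diagonalizable, and good for the reversed filtration.

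Second, the ring $R_v^P$ of the reversed filtration is still a quotient of $R_v^\square$, but it may not be a domain. The direct sums of lifts of the $\ol\rho_{v,i}$ form an irreducible family, since these lifts are unobstructed by Lemma \ref{smooth}. In the definition of $A$, replace $R_v^P$ by a geometrically irreducible component containing this family, and hence both $\rho_v$ and $r_v$. At a good point $r$ we have $\Hom_{\Gal_{\Q_p}}(r_i,r_j\otimes\varepsilon)=0$ for all $i,j$, so good points are smooth points of $R_v^P[1/p]$. Hence the families in Lemmas \ref{newton}(2) and \ref{branch} stay on the chosen component, and the rest of the proof is unchanged.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BGG} T. Barnet-Lamb, T. Gee, D. Geraghty, \emph{Serre weights for rank two unitary groups}, Math. Ann. 356 (2013).
\bibitem{BLGGT} T. Barnet-Lamb, T. Gee, D. Geraghty, R. Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. 179 (2014).
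\bibitem{BLGHT} T. Barnet-Lamb, D. Geraghty, M. Harris, R. Taylor, \emph{A family of Calabi--Yau varieties and potential automorphy II}, Publ. RIMS 47 (2011).
\bibitem{BC} J. Bella\"iche, G. Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque 324 (2009).
\bibitem{Ber} L. Berger, \emph{Repr\'esentations modulaires de $\GL_2(\Q_p)$ et repr\'esentations galoisiennes de dimension $2$}, Ast\'erisque 330 (2010).
\bibitem{BB} L. Berger, C. Breuil, \emph{Sur quelques repr\'esentations potentiellement cristallines de $\GL_2(\Q_p)$}, Ast\'erisque 330 (2010).
\bibitem{BD} C. Breuil, Y. Ding, \emph{Higher $\mathcal L$-invariants for $\GL_3(\Q_p)$ and local-global compatibility}, Camb. J. Math. 8 (2020).
\bibitem{BE} C. Breuil, M. Emerton, \emph{Repr\'esentations $p$-adiques ordinaires de $\GL_2(\Q_p)$ et compatibilit\'e local-global}, Ast\'erisque 331 (2010).
\bibitem{BHS1} C. Breuil, E. Hellmann, B. Schraen, \emph{Une interpr\'etation modulaire de la vari\'et\'e trianguline}, Math. Ann. 367 (2017).
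\bibitem{BHS3} C. Breuil, E. Hellmann, B. Schraen, \emph{A local model for the trianguline variety and applications}, Publ. Math. IH\'ES 130 (2019).
\bibitem{Car} A. Caraiani, \emph{Monodromy and local-global compatibility for $l=p$}, Algebra Number Theory 8 (2014).
\bibitem{CEGGPS} A. Caraiani, M. Emerton, T. Gee, D. Geraghty, V. Pa\v sk\=unas, S. W. Shin, \emph{Patching and the $p$-adic local Langlands correspondence}, Camb. J. Math. 4 (2016).
\bibitem{Cas} W. Casselman, \emph{On some results of Atkin and Lehner}, Math. Ann. 201 (1973).
\bibitem{Che} G. Chenevier, \emph{On the infinite fern of Galois representations of unitary type}, Ann. Sci. \'ENS 44 (2011).
\bibitem{Col} P. Colmez, \emph{Repr\'esentations de $\GL_2(\Q_p)$ et $(\varphi,\Gamma)$-modules}, Ast\'erisque 330 (2010).
\bibitem{CDP} P. Colmez, G. Dospinescu, V. Pa\v sk\=unas, \emph{The $p$-adic local Langlands correspondence for $\GL_2(\Q_p)$}, Camb. J. Math. 2 (2014).
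\bibitem{Ding} Y. Ding, \emph{$\GL_2(\Q_p)$-ordinary families and automorphy lifting}, arXiv:1907.07372.
\bibitem{EmJ} M. Emerton, \emph{Jacquet modules of locally analytic representations of $p$-adic reductive groups I}, Ann. Sci. \'ENS 39 (2006).
\bibitem{EmO} M. Emerton, \emph{Ordinary parts of admissible representations of $p$-adic reductive groups I}, Ast\'erisque 331 (2010).
\bibitem{EmLG} M. Emerton, \emph{Local-global compatibility in the $p$-adic Langlands programme for $\GL_{2/\Q}$}, preprint (2011).
\bibitem{GK} T. Gee, M. Kisin, \emph{The Breuil--M\'ezard conjecture for potentially Barsotti--Tate representations}, Forum Math. Pi 2 (2014).
\bibitem{GM} F. Gouv\^ea, B. Mazur, \emph{On the density of modular representations}, in Computational perspectives on number theory, AMS/IP (1998).
\bibitem{KisPst} M. Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc. 21 (2008).
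\bibitem{KisMod} M. Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of Math. 170 (2009).
\bibitem{KisDef} M. Kisin, \emph{Deformations of $G_{\Q_p}$ and $\GL_2(\Q_p)$ representations}, Ast\'erisque 330 (2010), 511--528.
\bibitem{Lab} J.-P. Labesse, \emph{Changement de base CM et s\'eries discr\`etes}, in On the stabilization of the trace formula, International Press (2011).
\bibitem{Liu} R. Liu, \emph{Cohomology and duality for $(\varphi,\Gamma)$-modules over the Robba ring}, IMRN (2008).
\bibitem{Pan} L. Pan, \emph{The Fontaine--Mazur conjecture in the residually reducible case}, J. Amer. Math. Soc. 35 (2022).
\bibitem{Pas13} V. Pa\v sk\=unas, \emph{The image of Colmez's Montreal functor}, Publ. Math. IH\'ES 118 (2013).
\bibitem{Pas14} V. Pa\v sk\=unas, \emph{Blocks for mod $p$ representations of $\GL_2(\Q_p)$}, in Automorphic forms and Galois representations, vol. 2, Cambridge Univ. Press (2014).
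\bibitem{Tung} S.-N. Tung, \emph{On the automorphy of $2$-dimensional potentially semistable deformations of $G_{\Q_p}$}, Algebra Number Theory 15 (2021).
\end{thebibliography}

\end{document}
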